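# Vertex bounds for real projective spaces in dimension five and above

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang proved that every triangulation of $\mathbb{RP}^5$ has at least 24 vertices. We show that the same bound holds for every simplicial complex carrying a degree-one mod 2 class with nonzero fifth power. We also improve the best known lower bound for triangulations of $\mathbb{RP}^d$ in every dimension $d\ge6$. For large $d$, we show that the minimum number of vertices lies between $2.19^{\sqrt d}$ and $9.97^{\sqrt d}$. The previously known bases were $1.64\ldots$ and $1024$.

## 1. Introduction

All complexes are finite, homology and cohomology have coefficients in $\mathbb F_2$, and $\log$ is the natural logarithm.

Let $\nu_d$ be the least number of vertices of a triangulation of $\mathbb{RP}^d$. Let $m_d$ be the least number of vertices of a simplicial complex $K$, of any dimension, having a class $\alpha\in H^1(K)$ with $\alpha^d\ne0$. Clearly $m_d\le\nu_d$.

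### Previous results

Arnoux and Marin [AM] proved $\nu_d\ge\binom{d+2}2+1$ for $d\ge3$. Triangulations of $\mathbb{RP}^5$ with 24 vertices were found by Lutz and by Guyer, Steinerberger and Yang; see [GSY].

Chang [C] gave a computer-assisted proof that $\nu_5=24$. That proof uses the local structure of a manifold and the homology of the covering sphere. For general complexes, [C] proves a recurrence which gives
$$m_d\ge\binom{d+2}2+\Big\lfloor\frac{d-1}2\Big\rfloor .\tag{1}$$
In particular, it leaves open whether $m_5$ is 23 or 24.

Subexponential triangulations were constructed by Adiprasito, Avvakumov and Karasev [AAK] and improved by Frankl, Pach and Pálvölgyi [FPP]. Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [FHMNV] then determined the order of $\log\nu_d$ by proving
$$\tfrac12\exp\big(\tfrac12\sqrt d\big)\le m_d\le\nu_d\le2^{10\sqrt{d+1}}.\tag{2}$$

### New results

**Theorem A.** *Every simplicial complex with a class $\alpha\in H^1$ such that $\alpha^5\neq0$ has at least 24 vertices. Thus $m_5=24$.*

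This strengthens the main theorem of [C]. For example, it applies to every complex homotopy equivalent to $\mathbb{RP}^5$. By the nerve theorem, the covering type of $\mathbb{RP}^5$ (the least size of a good cover) is therefore exactly 24.

**Theorem B.** *For every $d\ge5$,*
$$\nu_d\ge m_d\ge\binom{d+2}2+d-3.$$
*In particular, every triangulation of $\mathbb{RP}^6$ has at least 31 vertices.*

**Theorem C.** *For every $d\ge1$,*
$$\nu_d\ge m_d\ge\tfrac12\exp\Big(\frac\pi4\sqrt{d-1}\Big).$$

**Theorem D.** *For every $d\ge1$ we have $\nu_d\le2^{\sqrt{50d}}$. Moreover, as $d\to\infty$,*
$$\nu_d\le2^{(\sqrt{11}+o(1))\sqrt d}.$$

Theorem B improves (1) for all $d\ge6$. Theorems C and D improve both sides of (2) for all $d\ge2$. They confine the limit points of $(\log\nu_d)/\sqrt d$ to $[0.785,\,2.299]$, in place of $[0.5,\,6.932]$. The lower bounds for $m_d$ in small dimensions compare as follows.

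| $d$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| previous | 23 | 30 | 39 | 48 | 59 | 70 |
| this paper | 24 (sharp) | 31 | 40 | 50 | 61 | 73 |

Theorems B, C and D use no computation. Theorem A uses one computer-verified finite statement from [C]. It is quoted as Proposition 5 below, and we have not rerun its verification.

The new tool for Theorems A and B is Lemma 2, which links cup powers to Kleitman's diameter theorem. Theorem C refines the Morse-theoretic method of [FHMNV]. Theorem D comes from a construction with Minkowski sums.

## 2. Sign matrices

We use the signed complexes of [C], written multiplicatively.

A *sign matrix* on a finite set $V$ is a symmetric matrix $S\in\{\pm1\}^{V\times V}$ with all diagonal entries equal to 1. A set $F\subseteq V$ is *balanced* if there is $\varepsilon:F\to\{\pm1\}$ with $S_{uv}=\varepsilon_u\varepsilon_v$ for all $u,v\in F$. For nonempty balanced $F$ there are exactly two such functions, $\pm\varepsilon$. Their graphs in $\Omega=V\times\{\pm1\}$ are the two *lifts* of $F$.

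The balanced sets form a simplicial complex $B(S)$. Writing $S_{uv}=(-1)^{s(uv)}$ defines a 1-cocycle $s$ on $B(S)$, whose class we denote by $\alpha$. The lifts form a complex $X(S)$ on $\Omega$, with the free involution $\tau(v,\varepsilon)=(v,-\varepsilon)$. It is the double cover of $B(S)$ with characteristic class $\alpha$.

A *switching* replaces $S_{uv}$ by $\varepsilon_u\varepsilon_vS_{uv}$ for some $\varepsilon:V\to\{\pm1\}$. It changes neither $B(S)$ nor $\alpha$.

A set $W\subseteq V$ is *$d$-positive* if $\alpha^d$ is nonzero on the induced subcomplex $B(S)[W]$. Thus 0-positive means nonempty. We call $S$ $d$-positive if $V$ is.

Suppose a complex $K$ has a 1-cocycle whose class has nonzero $d$th power. Assign arbitrary values to the non-edges. This gives a sign matrix with $K\subseteq B(S)$, and $S$ is $d$-positive by restriction. Hence $m_d$ is the least order of a $d$-positive sign matrix.

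The following lemma is standard; see [AM] and [C, Lemma 2.2].

**Lemma 1.** *If $S$ is $d$-positive, $d\ge1$, and $A$ is balanced, then $V\setminus A$ is $(d-1)$-positive.*

*Proof.* Let $U$ and $U'$ be the unions of the open vertex stars of $A$ and of $V\setminus A$. They cover $|B(S)|$ and deformation retract onto the respective induced subcomplexes. The class $\alpha$ vanishes on $U$. If $\alpha^{d-1}$ vanished on $U'$, the relative cup product would give $\alpha^d=0$. ∎

## 3. Sets meeting every $d$-face, and the proof of Theorem B

Put
$$\kappa_d=\binom{d+1}{\lfloor (d+1)/2\rfloor}.$$
For $T\subseteq V$, let $N(T)$ be the number of distinct rows $(S_{vt})_{t\in T}$, $v\in V$, counted up to sign.

**Lemma 2.** *Let $S$ be $d$-positive, $d\ge1$, and suppose that $T$ meets every balanced $(d+1)$-set.*

1. *If $|T|=d+1$, then $N(T)=2^d$.*
2. *If $|T|=d+2$, then $N(T)\ge\kappa_d$.*

Part 1 is essentially [C, Lemma 2.3]. For part 2 we use Kleitman's theorem [K]: if $t>d$, a subset of $\{\pm1\}^t$ of Hamming diameter at most $d$ has size at most
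$$\sum_{i\le k}\binom ti\quad\text{if }d=2k,\qquad\qquad 2\sum_{i\le k}\binom{t-1}i\quad\text{if }d=2k+1.$$
When $t=d+2$, the bound equals $2^{d+1}-\kappa_d$ in both cases.

*Proof.* Let $K\subseteq B(S)$ be the subcomplex generated by the $d$-dimensional faces, and let $X\subseteq X(S)$ be its double cover. Some $d$-cycle of $B(S)$ pairs nontrivially with $\alpha^d$. This cycle lies in $K$, so $\alpha^d|_K\ne0$.

Give the vertex $(v,\varepsilon)$ the *pattern* $\varepsilon(S_{vt})_{t\in T}$. The set $\Pi\subseteq\{\pm1\}^T$ of all patterns is symmetric and has $2N(T)$ elements.

For a nonempty face $\sigma$ of $X$, define $g(\sigma)\in\{0,\pm1\}^T$ as follows. Its $t$-coordinate is the common $t$-coordinate of the patterns of the vertices of $\sigma$ if these all agree, and is 0 otherwise. The face $\sigma$ lies in a lifted $d$-face, which contains some vertex $(t,\eta)$ with $t\in T$. For this $t$ we have $g(\sigma)_t=\eta$. Thus $g(\sigma)\ne0$.

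Extend $g$ linearly over the barycentric subdivision of $X$, and consider a chain $\sigma_0\subset\dots\subset\sigma_j$. Any nonzero coordinate of $g(\sigma_j)$ is shared by all the $g(\sigma_i)$. Also, if $p$ is the pattern of a vertex of $\sigma_0$, then all the $g(\sigma_i)$ lie in the closed orthant
$$O_p=\{x:p_tx_t\ge0\text{ for all }t\in T\}.$$
We obtain an odd map
$$g:|X|\to\partial[-1,1]^T\qquad\text{with image in }\bigcup_{p\in\Pi}O_p.$$
It descends to a map $\bar g:|K|\to\mathbb{RP}^{|T|-1}$ with $\bar g^*w=\alpha|_K$, where $w$ generates $H^1$.

(1) Suppose a cube vertex $q$ is not in $\Pi$. Then $\bar g$ misses the point $[q]\in\mathbb{RP}^d$. The class $w^d$ vanishes on the complement of a point, which contradicts $\alpha^d|_K\neq0$.

(2) Let $\Gamma$ be the subgraph of the cube graph induced on $\{\pm1\}^T\setminus\Pi$. We claim that no path in $\Gamma$ joins two opposite vertices.

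A point on a cube edge $[q,q']$ can lie in $O_p$ only if $p\in\{q,q'\}$. Hence such a path would miss the image of $g$. Its projection $G\subset\mathbb{RP}^{d+1}$ would be a subpolyhedron, disjoint from the image of $\bar g$, which carries the generator of $H_1(\mathbb{RP}^{d+1})$. The Poincaré dual of that generator is $w^d$. By the duality
$$H_1(G)\cong H^d(\mathbb{RP}^{d+1},\mathbb{RP}^{d+1}\setminus G),$$
the class $w^d$ comes from the relative group, so it vanishes on the complement of $G$. This contradicts $\alpha^d|_K\ne0$ and proves the claim.

Negation therefore permutes the components of $\Gamma$ without fixing any of them. Choose one component from each opposite pair, and let $\mathcal A$ be the union of their vertex sets. Then $|\mathcal A|=2^{d+1}-N(T)$.

If $q,q'\in\mathcal A$ had distance at least $d+1$, then $q'$ would be equal or adjacent to $-q$. It would thus lie in the component of $-q$, which was not chosen. So $\mathcal A$ has diameter at most $d$, and Kleitman's theorem gives $N(T)\ge\kappa_d$. ∎

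Let $b_d$ be the least order of a $d$-positive sign matrix that has a balanced $(d+2)$-set.

**Lemma 3.** *For $d\ge1$,*
$$b_d\ge d+2+m_{d-1},\tag{3}$$
$$m_d\ge d+1+\min\{2^d-1,\ b_{d-1}\},\tag{4}$$
$$b_d\ge d+2+\min\{\kappa_d-1,\ b_{d-1}\}.\tag{5}$$

*Proof.* Inequality (3) follows from Lemma 1.

For the others, let $S$ be $d$-positive. Let $A$ be a balanced set, of size $d+1$ for (4) and of size $d+2$ for (5). By Lemma 1, $V\setminus A$ is $(d-1)$-positive. If it contains a balanced $(d+1)$-set, then $|V\setminus A|\ge b_{d-1}$.

Otherwise Lemma 2 applies with $T=A$. Since $A$ is balanced, the rows indexed by $A$ agree on $A$ up to sign. Hence $N(A)\le1+|V\setminus A|$, which gives the other term in each minimum. ∎

**Lemma 4.** *For $d\ge4$ we have $b_d\ge\binom{d+3}2-4$. In particular, $b_4\ge17$ and $b_5\ge24$.*

*Proof.* Starting from $m_0=1$ and $b_0=2$, inequalities (3) and (4) give the following bounds.

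| $d$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $m_d\ge$ | 3 | 6 | 11 | 16 |
| $b_d\ge$ | 4 | 7 | 11 | 17 |

This settles $d=4$. For $d\ge5$,
$$2^d\ge\kappa_d\ge\binom{d+1}3\ge\binom{d+2}2-1.\tag{6}$$
The last inequality is an equality at $d=5$, and its left side has the larger increments from then on. By (5), (6) and induction,
$$b_d\ge d+2+\binom{d+2}2-4=\binom{d+3}2-4.\qquad∎$$

*Proof of Theorem B.* For $d\ge5$, combine (4), (6) and Lemma 4 to get $m_d\ge d+1+\binom{d+2}2-4$. ∎

## 4. Proof of Theorem A

We quote the following finite statement, which involves no manifold hypothesis.

**Proposition 5** (Chang [C, Lemmas 3.1(4), 5.1 and 5.2]). *Let $S$ be a 4-positive sign matrix on a 17-set $W$. Suppose that $W$ contains a balanced 6-set and has no 4-positive 16-subset. Then there is a family $\mathcal R$ of balanced 5-sets with the following properties.*

- **(F1)** *Each $f\in\mathcal R$ occurs in every 4-cycle $z$ of $B(S)$ with $\langle\alpha^4,z\rangle=1$.*
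- **(F2)** *No $f\in\mathcal R$ lies in a balanced 6-subset of $W$.*
- **(F3)** *Let $c_1,\dots,c_6:W\to\{\pm1\}$, and suppose that each lift of each $f\in\mathcal R$ is contained in the graph of some $c_i$. Extend $S$ to six new vertices by $S_{u_iw}=c_i(w)$ and $S_{u_iu_j}=1$. Then the extension has a balanced 7-set.*

In [C] these matrices form 115 classes up to switching and relabelling. For 104 classes, no six functions cover the lifts at all. For the other eleven, (F3) is checked by exhaustive branching.

*Proof of Theorem A.* The known triangulations give $m_5\le24$, and Theorem B gives $m_5\ge23$. Suppose that $S$ is a 5-positive sign matrix on a 23-set $V$. Since $b_5\ge24$, it has no balanced 7-set.

Choose a balanced 6-set $A$, and switch so that $S=1$ on $A\times A$. Put $W=V\setminus A$. By Lemma 1, this 17-set is 4-positive.

*Step 1: Proposition 5 applies to $W$.* Fix $v\in W$ and put $T=A\cup\{v\}$. The rows indexed by $A$ equal 1 on $A$, so they have at most two different restrictions to $T$. Therefore
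$$N(T)\le2+17=19<20=\kappa_5.$$
By Lemma 2(2), some balanced 6-set misses $T$, and so lies in $W\setminus\{v\}$. Since $b_4\ge17$, the 16-set $W\setminus\{v\}$ is not 4-positive. As $v$ was arbitrary, all hypotheses of Proposition 5 hold. Let $\mathcal R$ be the family it provides.

*Step 2: the six rows indexed by $A$ cover the lifts of $\mathcal R$.* Order $V$ with the elements of $A$ first. Choose a 5-cycle $Z$ of $B(S)$ with $\langle\alpha^5,Z\rangle=1$, and form the cap product
$$z=Z\frown s=\sum_{[v_0<\dots<v_5]\in Z}s(v_0v_1)\,[v_1,\dots,v_5].$$
This is a 4-cycle with $\langle\alpha^4,z\rangle=1$. If $v_1\in A$, then $v_0\in A$ and $s(v_0v_1)=0$. Hence $z$ is supported in $W$.

Let $f\in\mathcal R$, and let $w$ be its first vertex. By (F2), every 5-dimensional face of $B(S)$ containing $f$ has the form $f\cup\{u\}$ with $u\in A$. Let $A_f$ be the set of those $u$ for which this face occurs in $Z$.

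Since $\partial Z=0$, the number $|A_f|$ is even. By (F1), the coefficient of $f$ in $z$ is
$$\sum_{u\in A_f}s(uw)=1.$$
So $A_f$ contains a vertex $u$ with $s(uw)=1$ and a vertex $u'$ with $s(u'w)=0$.

The sets $f\cup\{u\}$ and $f\cup\{u'\}$ are balanced, so the rows of $u$ and $u'$ each restrict on $f$ to a lift of $f$. These two lifts differ at $w$. Both lifts of $f$ are therefore covered.

By (F3), $S$ has a balanced 7-set. This is a contradiction. ∎

## 5. Proof of Theorem C

The method of adding entropy and a logarithmic barrier, and then bounding the Morse index by a Frobenius norm, is due to [FHMNV]. We make two changes. We centre the sign matrix, which replaces the squared norm 1 by a variance $1-Q^2$. We then compose with an arcsine, whose derivative compensates for this variance.

We use the following consequence of [M, Theorem 3.5 and Corollary 6.8]. It is proved in [FHMNV, §2.1] as the "Morse bound for superlevel sets".

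**Morse bound.** *Let $\Phi$ be a smooth invariant function on a boundaryless manifold with a smooth involution, and let $c_0<c_1$. Suppose that $\{\Phi\ge c_0\}$ is compact and contains no fixed point. Suppose also that at each critical point in this set the Hessian has at most $k$ nonnegative eigenvalues. Then $\{\Phi\ge c_1\}$ has an equivariant map to the antipodal $k$-sphere.*

Let $S$ be a $d$-positive sign matrix of order $n$. On the $2n$-set $\Omega$ define
$$M_{(u,\varepsilon),(v,\eta)}=\varepsilon\eta S_{uv}.$$
Let $\Delta$ be the simplex of probability vectors on $\Omega$, with the involution induced by $\tau$. It contains $|X(S)|$. For $\mu\in\Delta$ put
$$Q(\mu)=\mu^{\mathsf T}M\mu\in[-1,1],\qquad H(\mu)=-\sum_\omega\mu_\omega\log\mu_\omega\in[0,\log(2n)].$$
Then $Q=1$ on $|X(S)|$, and $Q=0$ at every fixed point of the involution.

**The function.** Fix $\beta>\frac2\pi\log(2n)$. Choose $\rho\in(0,1)$ so that the function $\varphi(t)=\beta\arcsin(\rho t)$ satisfies $\varphi(1)>\log(2n)$. This function is smooth near $[-1,1]$, and
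$$\varphi'(t)^2(1-t^2)=\beta^2\rho^2\,\frac{1-t^2}{1-\rho^2t^2}\le\beta^2\qquad(|t|\le1).\tag{7}$$

Choose $\log(2n)<c_0<c_1<\varphi(1)$. On $|X(S)|$ we have $H+\varphi(Q)\ge\varphi(1)$. Shrink $|X(S)|$ slightly towards the barycentre of $\Delta$. This gives a compact equivariant copy $X'$ in the relative interior $\Delta^\circ$, on which $H+\varphi(Q)>c_1$. For sufficiently small $\gamma>0$, the invariant function
$$\Phi(\mu)=H(\mu)+\varphi(Q(\mu))+\gamma\sum_\omega\log\mu_\omega\qquad(\mu\in\Delta^\circ)$$
still exceeds $c_1$ on $X'$.

The set $\{\Phi\ge c_0\}$ is compact, since $\Phi\to-\infty$ at the boundary of $\Delta$. It contains no fixed point, since $\Phi\le\log(2n)$ at fixed points.

**The Hessian.** Fix $\mu\in\Delta^\circ$ and write $Q=Q(\mu)$. Tangent vectors $y$ satisfy $\sum_\omega y_\omega=0$, and
$$D^2\Phi(y,y)=-\sum_\omega\frac{y_\omega^2}{\mu_\omega}-\gamma\sum_\omega\frac{y_\omega^2}{\mu_\omega^2}+2\varphi'(Q)\,y^{\mathsf T}My+4\varphi''(Q)(\mu^{\mathsf T}My)^2 .$$
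Put
$$\xi_\omega=\frac{y_\omega}{\sqrt{\mu_\omega}},\qquad C_{\omega\omega'}=\sqrt{\mu_\omega\mu_{\omega'}}\,(M_{\omega\omega'}-Q).$$
Since the coordinates of $y$ sum to zero, $y^{\mathsf T}My=\xi^{\mathsf T}C\xi$. Since the entries of $M$ are $\pm1$,
$$\operatorname{tr}C^2=\sum_{\omega,\omega'}\mu_\omega\mu_{\omega'}(M_{\omega\omega'}-Q)^2=1-Q^2.\tag{8}$$

Let $E$ be a tangent subspace on which the Hessian is nonnegative, and let
$$E_0=\{y\in E:\mu^{\mathsf T}My=0\}.$$
For $y\in E_0$ we have $2\varphi'(Q)\,\xi^{\mathsf T}C\xi\ge|\xi|^2$. By the min–max principle, the symmetric matrix $2\varphi'(Q)C$ has at least $\dim E_0$ eigenvalues that are at least 1. By (7) and (8),
$$\dim E-1\le\dim E_0\le4\varphi'(Q)^2(1-Q^2)\le4\beta^2 .$$

**Conclusion.** The Morse bound gives an equivariant map from $|X(S)|$ to the $k$-sphere, where $k=\lfloor1+4\beta^2\rfloor$. So $\alpha$ is pulled back from $\mathbb{RP}^k$, and $\alpha^d\ne0$ forces $d\le1+4\beta^2$. Letting $\beta$ decrease to $\frac2\pi\log(2n)$ gives
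$$d\le1+\frac{16}{\pi^2}\log^2(2n),$$
which is Theorem C. ∎

## 6. Proof of Theorem D

### 6.1 Separating configurations

A *configuration* is a finite set $P$ in a Euclidean space whose convex hull has 0 in its interior. Put
$$h_P(x)=\max_{p\in P}\langle x,p\rangle,\qquad P[x]=\{p\in P:\langle x,p\rangle=h_P(x)\}.$$
Thus $h_P(x)>0$ for $x\ne0$.

A pair $(P,Q)$ of configurations in the same space is *separating* if there are no nonzero $x,y$ with
$$P[x]\cap P[y]\ne\varnothing\qquad\text{and}\qquad Q[x]\cap Q[-y]\ne\varnothing .$$
Replacing $y$ by $-y$ shows that this condition is symmetric in $P$ and $Q$. We call $R$ *self-separating* if $(R,R)$ is separating.

Separation is preserved when either set is multiplied by a positive scalar. It is also preserved when both sets are projected orthogonally onto a subspace, because inner products with vectors of that subspace do not change. So we may always lower the dimension without increasing the sizes.

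**Lemma 6.** *If $R\subset\mathbb R^{d+1}$ is self-separating, then $\nu_d\le|R|$.*

*Proof.* We first show that $R'=(R\cup-R)\setminus\{0\}$ is self-separating. Suppose that $x,y\neq0$ and
$$\varepsilon p\in R'[x]\cap R'[y],\qquad \eta q\in R'[x]\cap R'[-y],$$
where $p,q\in R$ and $\varepsilon,\eta\in\{\pm1\}$. Then $p\in R[\varepsilon x]\cap R[\varepsilon y]$ and $q\in R[\eta x]\cap R[-\eta y]$. If $\eta=\varepsilon$, the pair $(\varepsilon x,\varepsilon y)$ contradicts the hypothesis. If $\eta=-\varepsilon$, the pair $(\varepsilon y,\varepsilon x)$ does.

Since $R'$ is symmetric, self-separation says the following: there are no $r,r'\in R'$ such that each of $\{r,r'\}$ and $\{r,-r'\}$ lies in a proper face of $\operatorname{conv}R'$. A pair $\{r,r'\}$ lies in no proper face exactly when
$$\min_{|x|=1}\big(2h_{R'}(x)-\langle x,r+r'\rangle\big)>0 .$$
This is an open condition, so self-separation survives small symmetric perturbations.

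As in [AAK, Corollary 2.2], perturb so that any $d+2$ points containing no antipodal pair are affinely independent. No proper face contains an antipodal pair, so the polytope is now simplicial. In its boundary, opposite vertices are nonadjacent and have no common neighbour. The antipodal quotient is therefore a simplicial complex. It triangulates $\mathbb{RP}^d$ with at most $|R|$ vertices. ∎

**Lemma 7.** *If $(P,Q)$ is separating, then the Minkowski sum $P+Q$ is self-separating.*

*Proof.* For $p\in P$ and $q\in Q$, we have $p+q\in(P+Q)[x]$ if and only if $p\in P[x]$ and $q\in Q[x]$. So a common maximizer in $P+Q$ for $x$ and $y$ gives one in $P$. Likewise, a common maximizer for $x$ and $-y$ gives one in $Q$. ∎

### 6.2 Small separating pairs

Say that $(D;a,b)$ is *attainable* if $\mathbb R^D$ contains a separating pair with $|P|\le2^a$ and $|Q|\le2^b$. The next lemma is the product and free-sum recursion of Hanner polytopes. These polytopes were used in [FLM] to obtain few vertices and few facets simultaneously.

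**Lemma 8.** *If $(D;a,b)$ is attainable and $r$ is a positive integer, then*
$$(rD;\ ra,\ b+\log_2r)\qquad\text{and}\qquad(rD;\ a+\log_2r,\ rb)$$
*are attainable.*

*Proof.* In $(\mathbb R^D)^r$, let $P'=P^r$, and let $Q'$ be the union of the copies of $Q$ in the $r$ coordinate blocks. Suppose that $x,y\neq0$, that $p\in P'[x]\cap P'[y]$, and that $q\in Q'[x]\cap Q'[-y]$.

Let $i$ be the block containing $q$. Both $\langle x,q\rangle$ and $\langle-y,q\rangle$ are positive, so $x_i,y_i\ne0$. Moreover, $p_i\in P[x_i]\cap P[y_i]$ and $q_i\in Q[x_i]\cap Q[-y_i]$. This contradicts the separation of $(P,Q)$, and gives the first triple. The second follows by symmetry. ∎

Taking $r=2$ twice gives
$$(D;a,b)\ \longrightarrow\ (2D;\,2a,\,b+1)\ \longrightarrow\ (4D;\,2a+1,\,2b+2).\tag{9}$$

**Lemma 9.** *For $d\ge1$, the space $\mathbb R^{d+1}$ contains a self-separating configuration of size at most $2^{\sqrt{50d}}$.*

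*Proof.* The pair $P=Q=\{\pm1\}$ attains $(1;1,1)$. By (9), for every $j\ge0$ we attain
$$(4^j;\ 2\cdot2^j-1,\ 3\cdot2^j-2)\qquad\text{and}\qquad(2\cdot4^j;\ 4\cdot2^j-2,\ 3\cdot2^j-1).$$
So for every power of two $D$, some triple $(D;a,b)$ with $a+b\le5\sqrt D$ is attainable. Choose such a $D$ with $d<D\le2d$, project to dimension $d+1$, and apply Lemma 7. ∎

Lemmas 6 and 9 prove the first assertion of Theorem D. For the second we start from a better pair.

**Lemma 10.** *Fix $\lambda>0$. As $L\to\infty$, some triple $(D;\lambda L,L)$ with $D=\big(\frac2{11}+o(1)\big)\lambda L^2$ is attainable.*

*Proof.* Let $P$ and $Q$ be the orthogonal projections of $\{\pm1\}^8$ and $\{e_1,\dots,e_8\}$ onto the hyperplane $\sum x_i=0$ in $\mathbb R^8$. Let $x,y$ be nonzero vectors in this hyperplane. If the projection of $e_i$ lies in $Q[x]\cap Q[-y]$, then $x_i>0>y_i$. No sign vector then maximizes both $\langle x,\cdot\rangle$ and $\langle y,\cdot\rangle$. Thus $(7;8,3)$ is attainable.

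Lemma 8 with $r=4$ gives $(28;10,12)$. Iterating (9) gives $(28t^2;\,11t-1,\,14t-2)$ for every power of two $t$. Two more applications of Lemma 8 give
$$\big(28t^2r\ell;\ \ 11tr+\log_2\ell,\ \ 14t\ell+\ell\log_2r\big)$$
for all positive integers $r,\ell$.

Choose $t$ with $\sqrt L\le t<2\sqrt L$, and put
$$r=\Big\lfloor\frac{\lambda L-L^{3/4}}{11t}\Big\rfloor,\qquad \ell=\Big\lfloor\frac{L-L^{3/4}}{14t}\Big\rfloor .$$
The terms $\log_2\ell$ and $\ell\log_2r$ are $O(\sqrt L\log L)$. So for large $L$ the two exponents are at most $\lambda L$ and $L$. The dimension is $(1+o(1))\frac{28}{11\cdot14}\lambda L^2$, as required. ∎

### 6.3 A staircase construction

Applying Lemma 7 directly to Lemma 10 would give the constant $\sqrt{22}$. A triangular arrangement of blocks, in the spirit of the block constructions of [AAK, FPP], saves a factor $\sqrt2$.

**Lemma 11.** *For $1\le i\le k$, let $(P_i,Q_i)$ be a separating pair and $G_i$ a self-separating configuration, all in $\mathbb R^{D_i}$. Then $\bigoplus_i\mathbb R^{D_i}$ contains a self-separating configuration of size at most*
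$$\sum_{i=1}^k|G_i|\,|P_i|\prod_{j>i}|Q_j| .$$

*Proof.* Put $T_i=G_i+P_i$. Rescale each $Q_i$ so that $h_{Q_i}<h_{T_i}$ on nonzero vectors. Define
$$R_i=\{0\}\times\dots\times\{0\}\times T_i\times Q_{i+1}\times\dots\times Q_k,\qquad R=\bigcup_iR_i .$$
Then $h_R=\max_ig_i$, where
$$g_i(x)=h_{T_i}(x_i)+\sum_{j>i}h_{Q_j}(x_j).$$
This maximum is positive for $x\ne0$, so $R$ is a configuration.

We claim that if $x\ne0$ and $R_i$ meets $R[x]$, then $x_i\ne0$. Suppose instead that $x_i=0$. Since $g_i(x)=h_R(x)>0$, there is a least $j>i$ with $x_j\ne0$. Then
$$g_j(x)-g_i(x)=h_{T_j}(x_j)-h_{Q_j}(x_j)>0,$$
contradicting the maximality of $g_i(x)$.

Now suppose that $x,y\ne0$ and
$$r\in R_i\cap R[x]\cap R[y],\qquad r'\in R_j\cap R[x]\cap R[-y].$$
Replacing $y$ by $-y$ and interchanging $r$ and $r'$ if necessary, we may assume $i\le j$. By the claim, $x_j,y_j\ne0$. Write $r'_j=g'+p'$ with $g'\in G_j$ and $p'\in P_j$. Then
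$$g'\in G_j[x_j]\cap G_j[-y_j],\qquad p'\in P_j[x_j]\cap P_j[-y_j].$$

If $i=j$, write $r_j=g+p$ in the same way. Then $g\in G_j[x_j]\cap G_j[y_j]$, which contradicts the self-separation of $G_j$.

If $i<j$, then $r_j\in Q_j[x_j]\cap Q_j[y_j]$, which contradicts the separation of $(Q_j,P_j)$. ∎

*Proof of the second assertion of Theorem D.* Fix $k$, put $L=\sqrt{11(d+1)}/k$, and let $d\to\infty$. For $1\le i\le k$, Lemma 10 gives separating pairs with
$$|P_i|\le2^{iL},\qquad|Q_i|\le2^L,\qquad D_i=\big(\tfrac2{11}+o(1)\big)iL^2 .$$
For large $d$, Lemma 9 gives self-separating configurations $G_i\subset\mathbb R^{D_i}$ with
$$|G_i|\le2^{\sqrt{50D_i}}\le2^{4\sqrt k\,L}.$$
Also for large $d$, the total dimension satisfies
$$\sum_iD_i=\big(\tfrac1{11}+o(1)\big)k(k+1)L^2\ge\frac{k^2L^2}{11}=d+1 .$$

Apply Lemma 11, project to dimension $d+1$, and apply Lemma 6. Each summand in Lemma 11 is at most $2^{4\sqrt kL+iL+(k-i)L}$, so
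$$\log_2\nu_d\le\log_2k+\Big(1+\frac4{\sqrt k}\Big)\sqrt{11(d+1)} .$$
Since $k$ is arbitrary, $\limsup_{d\to\infty}(\log_2\nu_d)/\sqrt d\le\sqrt{11}$. ∎

## References

**[AAK]** K. Adiprasito, S. Avvakumov, R. Karasev, *A subexponential size triangulation of $\mathbb RP^n$*, Combinatorica 42 (2022), 1–8.

**[AM]** P. Arnoux, A. Marin, *The Kühnel triangulation of the complex projective plane from the view point of complex crystallography, II*, Mem. Fac. Sci. Kyushu Univ. Ser. A 45 (1991), 167–244.

**[C]** X. Chang, *The minimum number of vertices of a triangulation of $\mathbb{RP}^5$*, arXiv:2610.25171.

**[FHMNV]** F. Frick, K. Hosseini, E. Myzelev, A. Narnapatti, A. Vasileuski, *A topological Figiel–Lindenstrauss–Milman theorem and its applications*, arXiv:2609.10402, version dated September 17, 2026.

**[FLM]** T. Figiel, J. Lindenstrauss, V. D. Milman, *The dimension of almost spherical sections of convex bodies*, Acta Math. 139 (1977), 53–94.

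**[FPP]** P. Frankl, J. Pach, D. Pálvölgyi, *Exchange properties of finite set-systems*, SIAM J. Discrete Math. 36 (2022).

**[GSY]** D. Guyer, S. Steinerberger, Y. Yang, *An efficient triangulation of $\mathbb RP^5$*, arXiv:2603.07808.

**[K]** D. J. Kleitman, *On a combinatorial conjecture of Erdős*, J. Combinatorial Theory 1 (1966), 209–214.

**[M]** J. Milnor, *Morse Theory*, Annals of Mathematics Studies 51, Princeton University Press, 1963.
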